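# Exact Energy of a Negative Disclination in a Deformable Hexatic Membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seven-fold disclination in a hexatic membrane can lower its energy by buckling into a saddle. Existing calculations of this energy assume a conical shape and therefore give upper bounds. We prove a matching lower bound over all immersed shapes with edges of bounded turning and relative length. It holds for every ratio $\kappa/K_A$ of bending rigidity to hexatic rigidity. The ground-state energy is $e_-\ln(R/a)+O(1)$, with $e_-$ given parametrically by elliptic integrals. It follows that the buckling transition is continuous and occurs exactly at $\kappa/K_A=13/216$. The asymmetry between five- and seven-fold disclinations is thus a property of true ground states.

## I. Introduction

Gaussian curvature frustrates bond-orientational order, so a hexatic membrane that is free to bend can screen the charge of a disclination [1]. The screening costs bending energy, and the cost depends on the sign of the charge. A five-fold disclination forms a circular cone when $\rho=\kappa/K_A<11/72$ [2]. A seven-fold disclination has no axially symmetric conical state.

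Park and Lubensky [3] treated the seven-fold case with a trial height proportional to $r\cos2\phi$ and found an instability at $\rho_c=13/216$. Deem and Nelson [4] obtained the same instability and minimized numerically over conical graphs. They motivate the conical form by a growth argument, which does not exclude shapes that twist or change from one scale to the next. Müller, Ben Amar and Guven [5] constructed the equilibrium cones of an inextensible sheet in elliptic functions, and identified the two-fold cone as the lowest of these branches. Lower bounds without a shape ansatz are known for elastic sheets [6,7]. They rely on a reference metric, which a hexatic membrane does not have.

Here we remove the conical assumption. In Sec. II we solve the problem among cones. The curves are those of Ref. [5], and we prove the global minimality that we need. Section III contains the main new step, which shows that no other shape has a smaller logarithmic coefficient. In Sec. IV we compare with earlier results and discuss the Kosterlitz-Thouless (KT) estimate.

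The membrane is a smooth immersion $\mathbf X$ of a closed disc in $\mathbb R^3$, with unit normal $\mathbf n$. Deleting an interior subdisc, the core, leaves a smooth annulus $\Sigma$. We write $r=|\mathbf X|$ and require $r\le a$ on the inner edge and $r\ge R>a$ on the outer edge. The bond direction $\mathbf b$ is a smooth unit tangent field on $\Sigma$, defined up to rotations by $\pi/3$. With $\omega=(\mathbf n\times\mathbf b)\cdot d\mathbf b$, the Hamiltonian is

$$
\mathcal H=\frac12\int_\Sigma\left(\kappa H^2+K_A|\omega|^2\right)dA. \tag{1.1}
$$

Here $H$ is the sum of the principal curvatures, and $S$ will denote their product. Minimizing over $\mathbf b$ turns the second term into the Coulomb energy of Refs. [3,4].

A seven-fold disclination is specified by

$$
\oint_\Gamma\omega=\oint_\Gamma k_g\,dl-L_0,\qquad L_0=2\pi\beta_0,\qquad \beta_0=\frac76, \tag{1.2}
$$

for every simple curve $\Gamma$ running counterclockwise around the core, where $k_g$ is its geodesic curvature. No boundary condition is placed on $\mathbf b$. On the edges we impose the scale-invariant bound

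$$
\int_{\partial\Sigma}\left(|k_g|+\frac1r\right)dl\le M, \tag{1.3}
$$

with any fixed $M\ge30$. Let $E_-$ be the infimum of $\mathcal H$ over these configurations.

Let $\mathsf K(m)$ and $\mathsf E(m)$ be $2/\pi$ times the complete elliptic integrals of parameter $m$, and put

$$
F(m,x)=\int_0^x\frac{2\mathsf E-\mathsf K-\mathsf Ky^2}{\sqrt{(1-y^2)^2+4my^2}}\,dy. \tag{1.4}
$$

For $0\le m\le1/6$, let $x(m)$ be the smallest positive root of $F=1/2$, and let $\beta=2\mathsf Kx$.

**Theorem.** *There is an absolute constant $C$ such that, for all $\kappa,K_A>0$,*

$$
e_-\ln\frac Ra-C(K_A+\kappa M)\le E_-\le e_-\ln\frac Ra. \tag{1.5}
$$

*If $\rho\ge13/216$, then $e_-=\pi K_A/36$. If $\rho<13/216$, then*

$$
e_-=\frac{16\pi\kappa\,\mathsf K\,[\mathsf E-(1-m)\mathsf K]}{\beta}+\pi K_A\frac{(\beta_0-\beta)^2}{\beta}, \tag{1.6}
$$

*where $m\in(0,1/6)$ is the unique solution of*

$$
\rho=\frac{\beta_0^2-\beta^2}{8(1-2m)\mathsf K^2-2\beta^2}. \tag{1.7}
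$$

## II. Conical Shapes

Let $\boldsymbol\gamma(s)$ be a closed unit-speed curve of length $L$ on the unit sphere. Put $\mathbf t=\boldsymbol\gamma'$ and $\mathbf N=\boldsymbol\gamma\times\mathbf t$, so that $\mathbf t'=-\boldsymbol\gamma+k\mathbf N$. On the cone $\mathbf X=r\boldsymbol\gamma$ we have $H=k/r$, and the best bond field has $\omega=(L-L_0)\,ds/L$. Hence [4]

$$
\mathcal H=\frac12\left[\kappa\oint k^2ds+K_A\frac{(L_0-L)^2}{L}\right]\ln\frac Ra. \tag{2.1}
$$

Call the curve *odd* if its frame $(\boldsymbol\gamma,\mathbf t,\mathbf N)$ is a noncontractible loop in $SO(3)$, as it is for a great circle traversed once.

### A. The closure condition

We express closure through a Floquet discriminant, as in Ref. [8]. For smooth $L$-periodic $k$, solve the quaternion equation

$$
\Phi'=\tfrac12\Phi(\lambda\mathbf i+k\mathbf j),\qquad \Phi(0)=1,\qquad \lambda=z/L,
$$

and let $\Delta(z)$ be the scalar part of $\Phi(L)$. At $\lambda=1$, $\Phi$ is the spin lift of the frame $(\mathbf N,\boldsymbol\gamma,\mathbf t)$. Thus $k$ belongs to an odd closed curve exactly when $\Delta(L)=-1$.

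The function $\Delta$ is entire and satisfies $|\Delta|\le1$ on the real axis. Conjugation by $\mathbf j$ shows that it is even. The periodic change of variable $\Phi=\Psi\,(1-k\mathbf k/2\lambda+k'\mathbf j/2\lambda^2)$ gives

$$
\Psi'=\tfrac12\Psi\left[(\lambda+k^2/2\lambda)\mathbf i+O(\lambda^{-2})\right].
$$

For large complex $z$, therefore,

$$
\Delta(z)=\cos\frac z2-\frac{L\oint k^2ds}{4z}\sin\frac z2+O\!\left(|z|^{-2}e^{|\mathrm{Im}\,z|/2}\right). \tag{2.2}
$$

Now take two periods of the elastica curvature $k=2\sqrt m\,b\,\mathrm{cn}(bs|m)$, with $m>0$ and $L=4\pi\mathsf K/b$. It satisfies $k''+\frac12k^3+b^2(1-2m)k=0$ and

$$
L\oint k^2ds=J(m)\equiv64\pi^2\mathsf K[\mathsf E-(1-m)\mathsf K]=32\pi^2m\left(1+\tfrac38m+\cdots\right). \tag{2.3}
$$

All coefficients of this series are positive. Introduce the Killing field [9]

$$
V=\left[\lambda^2-b^2(1-2m)-\tfrac12k^2\right]\mathbf i+\lambda k\,\mathbf j+k'\mathbf k.
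$$

Differentiation shows that $\Phi V\Phi^{-1}$ is constant, and $|V|^2=(\lambda^2-b^2)^2+4mb^2\lambda^2>0$ for real $\lambda$. Hence $\Phi(L)=\exp[\Theta\,V(0)/|V|]$ with a smooth angle $\Theta$. We can take $\Theta=0$ at $\lambda=0$, because $\oint k\,ds=0$.

Project the identity $\partial_\lambda\Phi(L)\,\Phi(L)^{-1}=\frac12\oint\Phi\,\mathbf i\,\Phi^{-1}ds$ onto $V(0)$. This gives $\partial_\lambda\Theta=\oint V\cdot\mathbf i\,ds/2|V|$. Using Eq. (2.3), the discriminant of the elastica is

$$
\Delta_m(z)=\cos\Theta(z),\qquad \Theta(z)=-2\pi F\!\left(m,\frac{z}{4\pi\mathsf K}\right). \tag{2.4}
$$

Choosing $b=1/x(m)$ therefore gives an odd closed curve of length $L(m)=2\pi\beta$. We write $W=J/L$ for its value of $\oint k^2ds$.

We check that $x(m)$ exists for $0\le m\le1/6$. The power series give $1+m/4\le\mathsf K<1.047$ and $\mathsf E>0.956$. Also $2\mathsf E/\mathsf K-1\ge1-2m$. For $y\le0.8$, the numerator in Eq. (1.4) is therefore positive, and the denominator is at most one. Hence

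$$
F(m,0.8)\ge0.8\,(0.865)-1.047\,(0.8)^3/3>\tfrac12.
$$

So $x(m)$ is smooth, $x<0.8$ and $L(m)<10.6$. The integrand decreases with $m$, so $x$ and $\beta$ increase from $x=1/2$ and $\beta=1$.

The Euler-Lagrange equation of $\oint(k^2-\sigma)\,ds$ on the sphere is $k''+\frac12k^3+(1+\sigma/2)k=0$. Our curves are thus critical points of this functional, and along the family

$$
\frac{dW}{dL}=\sigma=\frac{8g}{\beta^2}-2,\qquad g=(1-2m)\mathsf K^2. \tag{2.5}
$$

Here $\sigma>0$ because $x^2<1-2m$, and $g\le1$ because $\mathsf K^2\le1/(1-m)$. Integration gives

$$
W\le2\pi\left[8(1-1/\beta)-2(\beta-1)\right],\qquad W+L\sigma\le2\pi(10-4\beta)\le12\pi.
$$

Since $2\pi(W+L\sigma)\,d\beta/dm=dJ/dm\ge32\pi^2$, we obtain $d\beta/dm\ge4/3$. In particular, the family reaches $L_0$ before $m=1/6$, and

$$
W(L_0)\le34\pi/21<5.1. \tag{2.6}
$$

### B. Global minimality

We claim that, for $0<m\le1/6$, every odd curve with $L(m)<L\le10.6$ satisfies

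$$
L\oint k^2ds\ge J(m). \tag{2.7}
$$

The proof is an alternation argument of Chebyshev type.

On the positive axis, $\Theta$ decreases until

$$
z_c=4\pi\mathsf K\sqrt{2\mathsf E/\mathsf K-1}\ge4\pi(1+m/4)\sqrt{1-2m}>10.6,
$$

and increases thereafter. At infinity, $\Theta=z/2+\Theta_\infty+o(1)$, and Eq. (2.2) forces $\Theta_\infty\in2\pi\mathbb Z$.

The constant $\Theta_\infty$ is continuous on $0\le m\le1/6$ by dominated convergence. The integrand of $F$ stays bounded near $y=1$, because $\mathsf K-\mathsf E=O(m)$. At $m=0$ the integrand is $\mathrm{sgn}(1-y)$, which gives $\Theta_\infty=-4\pi$ for all these $m$.

Consequently there are points $z_1=L(m)<z_c<z_3<z_4<\cdots$ with

$$
\Delta_m(z_n)=(-1)^n,\qquad z_n=2\pi n+o(1).
$$

Suppose that a curve with discriminant $\Delta$ violates Eq. (2.7), and put $D=\Delta-\Delta_m$. By Eq. (2.2), the leading term of $D$ is a positive multiple of $z^{-1}\sin(z/2)$. For large $N$, Rouché's theorem then shows that $D$ has exactly $2N$ zeros in $|z|<(2N+1)\pi$. Moreover, $D$ has the sign $(-1)^N$ at $z=(2N+1)\pi$.

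On the other hand, $|\Delta|\le1$, $|\Delta_m|\le1$, $\Delta_m(0)=1$ and $\Delta(L)=-1$ imply

$$
D(0)\le0,\qquad D(z_1)\ge0,\qquad D(L)\le0,\qquad (-1)^nD(z_n)\le0\quad(3\le n\le N).
$$

Thus $D$ alternates weakly in sign at the $N+2$ points

$$
0<z_1<L<z_3<\cdots<z_N<(2N+1)\pi.
$$

Adding a sufficiently small even real polynomial makes all these signs strict without changing the Rouché count. The resulting even function has at least $2N+2$ zeros in the disc. This contradiction proves Eq. (2.7).

Letting $L(m)$ increase to $L$ gives $\oint k^2ds\ge W(L)$ for $2\pi\le L\le L(1/6)$. For $L(1/6)<L\le10.6$, Eqs. (2.3) and (2.7) give $\oint k^2ds\ge J(1/6)/10.6>5.2$. Since $W$ increases, every odd curve obeys

$$
\oint k^2ds\ge W(\min\{L,L_0\})\qquad(2\pi\le L\le10.6). \tag{2.8}
$$

### C. The buckling transition

Define

$$
e_-=\frac12\min_{2\pi\le L\le L_0}\left[\kappa W(L)+K_A\frac{(L_0-L)^2}{L}\right]. \tag{2.9}
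$$

By Eq. (2.5), the derivative of the bracket has the sign of

$$
\Xi=(1-2\rho)\beta^2+8\rho g-\beta_0^2.
$$

For $\rho\le13/216$, we use $dg/dm\ge-2\mathsf K^2>-2.2$ and $d\beta/dm\ge4/3$ to obtain

$$
\frac{d\Xi}{dm}>\frac83(0.879)-(0.482)(2.2)>0.
$$

At $m=0$ we have $\Xi=6\rho-13/36$, and $\Xi>0$ once $\beta\ge\beta_0$. For $\rho<13/216$ the minimizer is therefore the unique zero of $\Xi$, which gives Eqs. (1.6) and (1.7). At $\rho=13/216$ the minimizer is $L=2\pi$, and increasing $\kappa$ cannot change this.

The cone over the minimizing curve has energy $e_-\ln(R/a)$. It satisfies Eq. (1.3) because $4L_0<30$. Its core can be filled with an immersed disc by letting $m$ decrease to zero as $r$ decreases. This proves the upper bound in Eq. (1.5).

## III. Arbitrary Shapes

The energy increases with $\kappa$, while $e_-$ does not depend on $\kappa$ for $\rho\ge\rho_c$. It is thus enough to prove the lower bound for

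$$
\eta=K_A/\kappa\ge216/13.
$$

Put $\varepsilon=2e_-/\kappa$, so that $\varepsilon\le W(L_0)<5.1$. After an arbitrarily small translation, we may assume $r>0$ on $\Sigma$. Below, $C$ denotes absolute constants and $d\mu=dA/r^2$.

We first rewrite both terms of $\mathcal H$ as nonnegative densities, up to bounded errors. We then show that the intersection with a sphere $r=e^t$ carries at least $\varepsilon$, apart from a controlled set of values of $t$.

### A. Bending energy

Define the tilt $\alpha\in[-\pi/2,\pi/2]$ by $\sin\alpha=\mathbf n\cdot\mathbf X/r$, so that $|\nabla r|=\cos\alpha$. Let $\mathrm{II}=-d\mathbf n$ be the shape operator, and put

$$
B=r\,\mathrm{II}+\sin\alpha\,\mathrm{Id},\qquad \mathcal B=|B|^2+2\sin^2\alpha.
$$

From $\nabla^2r^2=4+2rH\sin\alpha$ we get $r^2\nabla^2\ln r=\sin\alpha\,\mathrm{tr}B$, the identity behind Simon's monotonicity formula [10]. Since $H^2=|\mathrm{II}|^2+2S$,

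$$
H^2=\mathcal B/r^2-2\nabla^2\ln r+2S.
$$

The divergence theorem, the Gauss-Bonnet theorem and Eq. (1.3) then give

$$
\int H^2dA\ge\int\mathcal B\,d\mu-2M. \tag{3.1}
$$

We also have $|S|\le\frac12|\mathrm{II}|^2\le\mathcal B/r^2$.

### B. Hexatic energy

Choose conformal coordinates in which the metric is $e^{2u}(d\tau^2+d\theta^2)$. Here $\theta$ has period $2\pi$, $0\le\tau\le T$, and the core is at $\tau=0$. By Eq. (1.2), the angle from $\partial_\tau\mathbf X$ to $\mathbf b$ is $\vartheta-\beta_0\theta$ with $\vartheta$ single-valued. Thus $\omega=\omega_1d\tau+\omega_2d\theta$, where

$$
\omega_1=\vartheta_\tau-u_\theta,\qquad \omega_2=u_\tau-\beta_0+\vartheta_\theta.
$$

Replacing $\vartheta$ by the harmonic function with the same edge values does not raise the energy, so we assume that $\vartheta$ is harmonic.

Let $\xi=e^u/r$, so that $d\mu=\xi^2d\tau\,d\theta$ and $\partial_\tau\ln r\le\xi$. Define

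$$
\zeta=\min\{\xi/6,(\beta_0-\xi)_+\},\qquad
\xi^2\mathcal C=\omega_1^2+(\omega_2+\zeta)^2+2\zeta(\beta_0-\xi)-\zeta^2.
$$

Note that $0\le\zeta\le1/6$. The density $\mathcal C$ has two lower bounds:

$$
\mathcal C\ge\tfrac12r^2|\omega|^2,\qquad
\mathcal C\ge2p(\beta_0/\xi-1)-p^2\quad(0\le p\le\tfrac16). \tag{3.2}
$$

The first follows from $\zeta(\beta_0-\xi)\ge\zeta^2$ and $(\omega_2+\zeta)^2+\zeta^2\ge\omega_2^2/2$. The second holds because $\zeta$ maximizes $2y(\beta_0-\xi)-y^2$ on $0\le y\le\xi/6$.

Since $u=\ln\xi+\ln r$, we have

$$
\omega_1^2+\omega_2^2-\xi^2\mathcal C=-2\zeta(\omega_2+\beta_0-\xi)\ge-2\,\partial_\tau P(\xi)-\tfrac13|\vartheta_\theta|, \tag{3.3}
$$

where $P(\xi)=\int_0^\xi\zeta(y)\,dy/y$. This function lies between $0$ and $\beta_0/6$. The first term on the right therefore has a bounded integral over any range of $\tau$, however long.

To control $\vartheta_\theta$, let $Q$ be the integral of $(\mathcal B+\eta r^2|\omega|^2)\,d\mu$ over the collars $\tau<1$ and $\tau>T-1$. Put $d=1+\ln(1+M+Q)$. Call $d\le\tau\le T-d$ the *middle* of $\Sigma$, and the rest its *ends*.

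Suppose that the middle is not empty. Taking Fourier coefficients in $\theta$ of $\partial_\tau\omega_2=\partial_\theta\omega_1-Se^{2u}$ gives, for $n\ne0$,

$$
|\hat\omega_{2,n}(0)|\le\int_0^1\left(|\hat\omega_{2,n}|+|n||\hat\omega_{1,n}|+|\widehat{(Se^{2u})}_n|\right)d\tau\le C|n|(1+Q).
$$

The same bound holds at $\tau=T$. On the edges, $|u_\tau|\,d\theta=|k_g|\,dl$. The edge Fourier coefficients of $\vartheta_\theta=\omega_2-u_\tau+\beta_0$ are thus at most $C|n|(1+M+Q)$. Since $\vartheta_\theta$ is harmonic with zero mean on each circle, in the middle we have

$$
|\vartheta_\theta|\le C(1+M+Q)\left(e^{-\tau}+e^{\tau-T}\right).
$$

By the choice of $d$, its integral over the middle is at most $C$.

Define $\mathcal D=\mathcal B+\eta\mathcal C$ in the middle and $\mathcal D=\mathcal B+\eta r^2|\omega|^2$ on the ends. Equations (3.1) and (3.3) yield

$$
\frac{2\mathcal H}{\kappa}\ge\int\mathcal D\,d\mu-2M-C\eta. \tag{3.4}
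$$

This also holds when the middle is empty.

### C. Spherical slices

Almost every $t\in(\ln a,\ln R)$ is a regular value of $\ln r$. For such $t$, take the component of $\{r<e^t\}$ that contains the inner edge, and let $\Gamma$ be its outer boundary. This is a simple curve around the core, with outward conormal $\boldsymbol\nu=\nabla r/\cos\alpha$. Write $\mathbf X=e^t\boldsymbol\gamma(s)$ along it, and let $L$ be the length of $\boldsymbol\gamma$. By the coarea formula,

$$
d\mu=\frac{ds\,dt}{\cos\alpha}.
$$

Other components of the level set contribute nonnegative amounts and can be discarded.

Along $\Gamma$,

$$
\boldsymbol\gamma=\cos\alpha\,\boldsymbol\nu+\sin\alpha\,\mathbf n,\qquad
\mathbf N=\cos\alpha\,\mathbf n-\sin\alpha\,\boldsymbol\nu.
$$

The frame $(\boldsymbol\nu,\mathbf t,\mathbf n)$ turns once relative to a frame defined on the whole disc. Rotation through $\alpha$ about $\mathbf t$ deforms it into $(\boldsymbol\gamma,\mathbf t,\mathbf N)$. Hence $\boldsymbol\gamma$ is odd.

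Resolving $\mathbf t'=-\boldsymbol\gamma+k\mathbf N$ along $\mathbf n$ and $\boldsymbol\nu$ gives

$$
B(\mathbf t,\mathbf t)=k\cos\alpha,\qquad rk_g=\cos\alpha+k\sin\alpha.
$$

The identity $\nabla\sin\alpha=-B(\nabla r)/r$ gives $B(\mathbf t,\boldsymbol\nu)=-\alpha'$. Therefore

$$
\frac{\mathcal B}{\cos\alpha}\ge k^2\cos\alpha+\frac{2(\alpha'^2+\sin^2\alpha)}{\cos\alpha},\qquad
\oint_\Gamma\omega=\oint(\cos\alpha+k\sin\alpha)\,ds-L_0. \tag{3.5}
$$

We need three estimates on a slice.

*Tilt does not save bending energy.* Suppose that $2\pi\le L\le10.6$. Put $\chi=-\ln\cos\alpha$ and $G=\oint2(\alpha'^2+\sin^2\alpha)\,ds/\cos\alpha$. The integrand of $G$ is at least $4|\chi'|$, and also at least $4\chi$. Thus

$$
G\ge8(\chi_{\max}-\chi_{\min}),\qquad G\ge8\pi\chi_{\min},
$$

and so $G\ge8\pi\chi_{\max}/(\pi+1)\ge6\chi_{\max}$. With $w=W(\min\{L,L_0\})<5.1$, Eqs. (2.8) and (3.5) give

$$
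\oint\frac{\mathcal B\,ds}{\cos\alpha}\ge we^{-\chi_{\max}}+6\chi_{\max}\ge w+0.9\,\chi_{\max}. \tag{3.6}
$$

*Short slices cost hexatic energy.* The integral $\oint ds/\xi$ is the length of $\Gamma$ in the flat cylinder $(\tau,\theta)$, so it is at least $2\pi$. Since $\mathcal C\ge0$, Eq. (3.2) gives

$$
\oint\frac{\mathcal C\,ds}{\cos\alpha}\ge2p(L_0-L)-p^2L\qquad(0\le p\le\tfrac16). \tag{3.7}
$$

*Long slices are expensive.* Let $\omega_s$ be the component of $\omega$ along $ds$. Everywhere on $\Sigma$ we have $\mathcal D\ge\mathcal B+\frac\eta2r^2|\omega|^2$. Moreover,

$$
\frac{\eta\,\omega_s^2}{2\cos\alpha}\ge2\omega_s-\frac2\eta,
$$

$$
k^2\cos\alpha+2k\sin\alpha+\frac{2\sin^2\alpha}{\cos\alpha}+2\cos\alpha\ge\frac1{\cos\alpha}+\cos\alpha\ge2.
$$

Together with Eq. (3.5), these inequalities give, for any slice,

$$
\mathcal S\equiv\oint\frac{\mathcal D\,ds}{\cos\alpha}\ge\left(2-\frac2\eta\right)L-2L_0\ge\frac{203}{108}L-\frac{14\pi}3. \tag{3.8}
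$$

It follows that $\mathcal S\ge\varepsilon$ for every slice contained in the middle. There are four cases.

1. If $L\le2\pi$, Eq. (3.7) with $p=1/6$ gives $\mathcal S\ge\eta\pi/18\ge\varepsilon$.
2. If $2\pi\le L\le L_0$, take $p=(L_0-L)/L$. Equations (3.6), (3.7) and (2.9) give $\mathcal S\ge W(L)+\eta(L_0-L)^2/L\ge\varepsilon$.
3. If $L_0\le L\le10.6$, Eq. (3.6) gives $\mathcal S\ge W(L_0)\ge\varepsilon$.
4. If $L\ge10.6$, Eq. (3.8) gives $\mathcal S>5.2>\varepsilon$.

It remains to treat slices that meet the ends. If $L\ge14$, Eq. (3.8) gives $\mathcal S/2>5.8>\varepsilon$.

Those with $L<14$ are rare, by the length-area method [11]. Let $U$ be the region where $\tau<d+1$ or $\tau>T-d-1$. A slice that meets the ends either lies in $U$ or crosses a band of unit width in $U$. In both cases its flat length in $U$ is at least one, so

$$
1\le\left(\int_{\Gamma\cap U}\frac{ds}{\xi}\right)^2\le14\int_{\{r=e^t\}\cap U}\frac{ds}{\xi^2\cos\alpha}.
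$$

The last integral, integrated over $t$, is at most the flat area of $U$, which is at most $4\pi(d+1)$. These exceptional values of $t$ therefore have measure at most $56\pi(d+1)$.

Finally, set aside half of $\int\mathcal D\,d\mu$ on the ends. This half is at least $Q/2$. What remains still contributes at least $\varepsilon$ on every nonexceptional slice. Equation (3.4) becomes

$$
\frac{2\mathcal H}{\kappa}\ge\varepsilon\ln\frac Ra+\frac Q2-56\pi\varepsilon\left[2+\ln(1+M+Q)\right]-2M-C\eta. \tag{3.9}
$$

The term $Q/2$ absorbs the logarithm up to $CM$. This proves the lower bound in Eq. (1.5) and completes the proof of the theorem. ∎

## IV. Discussion

The proof also constrains the shape. For $\rho<\rho_c$, the slice estimates exceed $\varepsilon$ by a definite amount unless $L$ is close to its optimal value and $\max|\alpha|$ is small. Consider a membrane whose energy is within a fixed constant of $E_-$. For any tolerance, it is nearly conical and has nearly the optimal cone angle outside a set of $\ln r$ whose measure stays bounded as $R/a\to\infty$.

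Near the transition, put $\delta=\beta-1$. Equations (2.3) and (2.5) give $m=\frac34\delta+O(\delta^2)$ and $\sigma=6-25\delta+O(\delta^2)$, in agreement with the expansion in Ref. [5]. The function to be minimized is then

$$
\pi K_A\left[\frac1{36}+6(\rho-\rho_c)\delta+\left(\frac{49}{36}-\frac{25}2\rho\right)\delta^2+O(\delta^3)\right].
$$

Just below $\rho_c$, therefore,

$$
e_-=\pi K_A\left[\frac1{36}-\frac{3888}{263}(\rho_c-\rho)^2+O\big((\rho_c-\rho)^3\big)\right]. \tag{4.1}
$$

The transition is continuous, and no shape of finite amplitude preempts it. The power-law deformations found in Ref. [4] for $\rho>\rho_c$ affect only the $O(1)$ term.

The coefficient $3888/263\simeq14.8$ corrects the value of about $12.3$ that follows from Ref. [3]. For a trial height of amplitude $A$, the spherical curve has $\delta=\frac34A^2-\frac{63}{64}A^4+\cdots$. This reproduces the quartic bending coefficient $207/16$ of that paper. The quartic Coulomb coefficient, however, is $2583/2304$ rather than $2743/2304$.

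As $K_A\to\infty$, $e_-$ tends to $\kappa W(7\pi/3)/2$. An approximate evaluation of Eq. (1.4) by hand, which is not used in any proof, gives $m\simeq0.10$ and $e_-\simeq2.26\kappa$. The corresponding values are $2.76\kappa$ in Ref. [3] and $2.27\kappa$ in Ref. [4].

Earlier statements of disclination asymmetry compared two upper bounds, and Eq. (1.5) now supplies the missing lower one. The five-fold cone [2,3] has a logarithmic coefficient of at most $11\pi\kappa/30$, and this coefficient is less than $\pi K_A/36$ whenever $\rho<11/72$. For the seven-fold defect, $e_-=\pi K_A/36$ when $\rho\ge\rho_c$. When $\rho\le\rho_c$, the monotonicity of $e_-/\kappa$ in $K_A/\kappa$ gives $e_-\ge6\pi\kappa/13>11\pi\kappa/30$. The seven-fold ground state therefore has a strictly larger logarithmic coefficient than the five-fold one throughout $\rho<11/72$.

Balancing the energy against the positional entropy $2\ln(R/a)$ gives the KT estimate $T_-=e_-/2$. Equations (1.6) and (1.7) determine this line exactly within the single-defect criterion. They are zero-temperature results for one disclination. The actual melting temperature also depends on thermal undulations and defect pairs, which are not treated here.
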